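\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\VSP}{VSP}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Abelian surfaces and tangent spaces at the origin]{Moduli of abelian surfaces, odd theta characteristics and tangent spaces at the origin}
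\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bolognesi and Massarenti on the birational geometry of the moduli spaces of $(1,n)$-polarized abelian surfaces with a symmetric theta structure and an odd theta characteristic, and we correct two of its clauses. The surface is recovered from the differentials of a few equations at its origin, and these are computed from four terms of a theta series. We use neither the known birational models of the moduli spaces with level structure nor computer algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For small $n$, the moduli spaces of $(1,n)$-polarized abelian surfaces have explicit projective models. Manolache and Schreyer \cite{MS} found one for the space with level structure when $n=7$. Gross and Popescu treated many more values in \cite{GP98,GP01,GP01b,GP11}, by determining the homogeneous ideal of the general surface through degenerations and by studying Calabi--Yau $3$-folds that contain it. Building on their work, Bolognesi and Massarenti \cite{BM} described the finite covers obtained by adding a symmetric theta structure and an odd theta characteristic. They returned to $n=7$ in \cite{BM2}.

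The purpose of this paper is to prove the two theorems of \cite{BM} directly. The first one sets up the moduli spaces.

\begin{theoremn}\label{thm1}
Let $d_1|d_2$. Triples consisting of an abelian surface, a symmetric line bundle of type $(d_1,d_2)$ and a symmetric theta structure have a quasi-projective moduli space, finite of degree $16$ over the space $\A_2(d_1,d_2)^{lev}$ of surfaces with level structure.
\begin{itemize}
\item[-] For $d_1$ odd it has two irreducible components $\A_2(d_1,d_2)^-_{sym}$ and $\A_2(d_1,d_2)^+_{sym}$, on which the theta characteristic is odd and even respectively. Their degrees are $6$ and $10$ for $d_2$ odd, and $4$ and $12$ for $d_2$ even.
\item[-] For $d_1$ even it is irreducible.
\end{itemize}
\end{theoremn}

The second is the main theorem. We write $\M_n=\A_2(1,n)^-_{sym}$.

\begin{theoremn}\label{thm2}
The following statements hold.
\begin{itemize}
\item[-] $\M_7$ is birational to the variety $\VSP_6(K,6)$ of polar hexagons of the Klein quartic $K$ with a marked vertex. It is unirational, hence rationally connected.
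\item[-] $\M_9$ and $\M_{10}$ are rational.
\item[-] $\M_{11}$ has a pfaffian sextic in $\P^4$ as a birational model. The singular locus of the sextic contains exactly one curve, which is smooth of degree $20$ and genus $26$.
\item[-] $\M_{13}$ has a model of degree $21$ in $\P^5$. As a scheme it is cut out by seven sextic pfaffians, and on a dense open subset by three of them.
\item[-] $\M_8$ has a model which is a conic bundle over $\P^2$ with smooth octic discriminant. It is unirational and not rational.
\item[-] $\M_{12}$ is unirational and not rational.
\item[-] $\M_{14}$ has a model of degree $16$ in $\P^5$, the complete intersection of two quartic pfaffians. Its singular locus is a curve of degree $24$.
\item[-] $\M_{16}$ has a model of degree $40$ in $\P^6$ and is of general type.
\end{itemize}
\end{theoremn}

This contains \cite[Theorem 2]{BM}, except for two clauses which are false as printed. The first item is stated there for a general quartic, although its proof concerns the Klein quartic, as does the statement in \cite{BM2}. For $n=13$ three pfaffians are said to suffice globally. Remarks \ref{general} and \ref{three} disprove these two clauses.

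Our starting point is that one does not need the ideal of a surface in order to recover it. If some forms vanish on $A\subset\P^{n-1}$ and their differentials at the origin have rank $n-3$, then $A$ is the only component of their zero locus through the origin. This is an open condition, and we check it in a limit where only four terms of the theta series survive. One computation shows that the theta-null map is birational onto its image for every $n\geq9$. For $n=7,8$ the same limit works once we also record a second point or the tangent plane.

This replaces all the birationality theorems that \cite{BM} takes from Gross and Popescu. We then study the images by hand. An equation for the conic bundle when $n=8$ and a factorization of the skew matrix when $n=13$ are the main new formulas. The theorems of Graber--Harris--Starr and of Mella and the Macaulay2 computations used in \cite{BM,BM2} are not needed.

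Several ingredients are not ours. Lemma \ref{rank} and the idea of testing equations at a very degenerate origin come from \cite{GP98}. The conic bundle used for $n=7$ appears in \cite{BM2}, and for $n=12$ we follow Segre's method \cite{Se}, as \cite{BM} does. Further credits are given in the text.

\subsection*{Plan of the paper}
Section \ref{prelim} fixes notation and states the results we quote. Theorem \ref{thm1} is proved in Section \ref{groups}. Section \ref{null} deals with the theta-null map, and Section \ref{bir} goes through the cases of Theorem \ref{thm2}.

\section{Notation and preliminaries}\label{prelim}

We work over $\C$. Our reference for abelian varieties is \cite{BL}.

\subsection{Theta structures and theta characteristics}
Let $A=\C^2/\Lambda$ have a polarization $H$ of type $(d_1,d_2)$. Put $E=\operatorname{Im}H$ and let $\Lambda^\vee$ be the dual lattice for $E$. A symplectic basis $\lambda_1,\dots,\lambda_4$, with $E(\lambda_i,\lambda_{i+2})=d_i=d_{i+2}$, gives a level structure, namely the generators $w_i=\lambda_i/d_i$ of $\Lambda^\vee/\Lambda$. The operators
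$$U_wf(z)=\exp\big(-\pi H(z,w)-\tfrac{\pi}{2}H(w,w)\big)f(z+w)$$
satisfy $U_vU_w=\exp(-\pi iE(v,w))U_{v+w}$, and the involution $\imath:z\mapsto -z$ conjugates $U_w$ to $U_w^{-1}$.

Symmetric line bundles $L$ of class $H$ correspond to semicharacters $\chi:\Lambda\to\{\pm1\}$, whose values on a basis are arbitrary. The sections of $L$ are the functions with $U_\lambda f=\chi(\lambda)f$ for $\lambda\in\Lambda$. The theta group consists of the nonzero multiples of the $U_w$, $w\in\Lambda^\vee$, acting on sections. A \emph{symmetric theta structure} over the level structure is a choice of lifts $g_i$ of the $w_i$ to the theta group, with $g_i^{d_i}=1$ and $\imath g_i\imath=g_i^{-1}$. The \emph{theta characteristic} of $L$ is the function $\lambda/2\mapsto\chi(\lambda)$ on $A[2]$. It is even or odd according as the sum of its values is positive or negative.

\subsection{Quoted results}
Theorem \ref{thm2} uses the following classical facts.
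\begin{enumerate}
\item[(a)] On a general abelian surface, a line bundle of type $(1,n)$ with $n\geq5$ is very ample \cite[Section 10.4]{BL}.
\item[(b)] A smooth quartic $3$-fold is not rational \cite{IM}.
\item[(c)] A conic bundle over $\P^2$ is not rational if its discriminant is a smooth curve of degree at least $6$ and the associated double cover of that curve is connected \cite[Th\'eor\`eme 4.9]{Be}.
\item[(d)] Let $x_j$, $j\in\Z/11\Z$, be subject to $x_{-j}=-x_j$. The locus in $\P^4$ where $(x_{i+j}x_{j-i})$ has rank at most $2$ is Klein's model of the modular curve $X(11)$, which is smooth of degree $20$ and genus $26$ \cite{Ve,AR}.
\item[(e)] Each component of the scheme of maximal minors of an $m\times(m+1)$ matrix has codimension at most $2$. If the scheme has codimension $2$, it is Cohen--Macaulay and the matrix resolves its ideal; for linear entries its degree is $\binom{m+1}{2}$ \cite{Ei}. For the $4\times4$ pfaffians of a skew $5\times5$ matrix the bound is $3$. In codimension $3$ the scheme is Cohen--Macaulay, and for quadratic entries its degree is $5\cdot2^3=40$ \cite{BE}.
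\end{enumerate}
We also use Enriques' remark that a conic bundle is unirational if it contains a rational surface dominating the base. Indeed, its pull-back to that surface has a section and so is rational.

\section{The arithmetic group and its action on symmetric theta structures}\label{groups}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a symplectic basis. The condition $\imath g_i\imath=g_i^{-1}$ says that $g_i=\eps_iU_{w_i}$ with $\eps_i=\pm1$. Then $g_i^{d_i}=1$ says that $\chi(\lambda_i)=\eps_i^{d_i}$. So the line bundle and the theta structure together amount to an arbitrary $\eps\in\{\pm1\}^4$.

Let $\Gamma$ be the group of automorphisms of $(\Lambda,E)$ that act trivially on $\Lambda^\vee/\Lambda$. Then $\A_2(d_1,d_2)^{lev}=\HH_2/\Gamma$ \cite[Section 8.3]{BL}, and our moduli space is $(\HH_2\times\{\pm1\}^4)/\Gamma$. It is quasi-projective by \cite{BB}. If $-1\in\Gamma$ then $g_i^{-1}=g_i$, so $-1$ fixes every $\eps$. Thus the degree is always $16$, and the components correspond to the orbits of $\Gamma$ on $\{\pm1\}^4$.

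Call $i\in\{1,2\}$ \emph{bad} if $d_i$ is odd and $\eps_i=\eps_{i+2}=-1$. The sum of $\chi$ over $\Lambda/2\Lambda$ is the product of its sums over the planes $\langle\lambda_i,\lambda_{i+2}\rangle$. Each factor is negative if $i$ is bad and positive otherwise. So the characteristic is odd when exactly one index is bad. This happens for $6$, $4$ or $0$ vectors $\eps$, according as two, one or none of $d_1,d_2$ are odd.

It remains to see that parity is the only invariant. For $v\in\Lambda$ the transvection $x\mapsto x+E(x,v)v$ lies in $\Gamma$. If $\chi(v)=1$ and $m=E(w_i,v)$, then $U_{w_i+mv}=(-1)^mU_{w_i}$ on sections, so the transvection multiplies $\eps_i$ by $(-1)^m$. Using $v=\lambda_i,\lambda_{i+2}$ we can make $\eps_i=\eps_{i+2}=1$ whenever $i$ is not bad. Finally, let $d_1,d_2$ be odd and $\eps_1=\eps_2=-1$. Then $v=\lambda_1+\lambda_2$ changes both $\eps_3$ and $\eps_4$, which replaces the set of bad indices by its complement.
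\end{proof}

\section{Moduli of $(1,n)$-polarized surfaces with an odd theta characteristic: the theta-null map}\label{null}

\subsection{Theta series}
Let $n\geq7$. Let $V=\C^n$ have basis $e_j$ and coordinates $x_j$, $j\in\Z/n\Z$. Put $V_\pm=\{x_{-j}=\pm x_j\}$ and $\P_-=\P(V_-)$. On $\P_-$ we use the coordinates $x_j$ with $0<j<n/2$. Write $\ee(t)=\exp(2\pi it)$. For $\tau\in\HH_2$ let $q_\tau(\alpha)=\frac12\alpha\tau\alpha^t$ and
\begin{equation}\label{series}
\theta(z)=\sum_{k\in\Z+\frac12,\ m\in\Z}(-1)^{k-\frac12}\,\ee\big(q_\tau(k,m)+kz_1+mz_2\big)\,e_m\ \in V.
\end{equation}
The coordinates $\theta_j$ are the standard basis of theta functions for the lattice $\Z^2+\tau(\Z\oplus n\Z)$ and $\eps=(-1,1,-1,1)$. By Section \ref{groups}, every point of $\M_n$ arises in this way. The theta group acts through the Heisenberg group, generated by the \emph{shift} $e_j\mapsto e_{j+1}$ and by $e_j\mapsto\ee(j/n)e_j$.

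Since $\theta_{-j}(-z)=-\theta_j(z)$, the origin $p=\theta(0)$ lies in $V_-$, and $\TT=d\theta_0(\C^2)$ lies in $V_+$. By (a), a general point of $\M_n$ gives an embedded Heisenberg invariant surface $A\subset\P(V)$, and it is determined by $A$ and $p$. The \emph{theta-null map} sends it to $p$. Let $X_n\subset\P_-$ be the closure of the image.

\begin{Lemma}[cf.\ {\cite[Section 2]{GP98}}]\label{rank}
For $x,y\in A$ the matrix $M(x,y)=(x_{i+j}y_{j-i})$ has rank at most $4$. If $n=2d$, the matrices
$$N^\pm(x,y)=(x_{i+j}y_{j-i}\pm x_{i+j+d}y_{j-i+d})$$
have rank at most $2$. All three are skew when $y\in V_-$.
\end{Lemma}

\begin{proof}
Multiply the series for $\theta_{i+j}(z)$ and $\theta_{j-i}(z')$. By the parallelogram law, the term with indices $\alpha,\beta$ is a function of $\alpha+\beta$ times a function of $\alpha-\beta$. Here $\alpha+\beta=(\kappa,2j+\rho n)$ and $\alpha-\beta=(\kappa',2i+\rho'n)$, for arbitrary integers with $\kappa\not\equiv\kappa'$ and $\rho\equiv\rho'$ modulo $2$. Therefore
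$$x_{i+j}y_{j-i}=\sum_{\kappa,\rho\in\{0,1\}}F_\kappa(2j+\rho n)\,G_\kappa(2i+\rho n)$$
for some functions $F_\kappa,G_\kappa$ of period $2n$. The entries of $N^\pm$ are then
$$\sum_{\kappa\in\{0,1\}}\big(F_\kappa(2j)\pm F_\kappa(2j+n)\big)\big(G_\kappa(2i)\pm G_\kappa(2i+n)\big).$$
This gives both bounds, and the last assertion is clear.
\end{proof}

\subsection{Recovering the surface}

\begin{Lemma}\label{recover}
Let $\delta$ be a rational map on $\M_n$. Suppose that its value at a general point determines $p$, and also a set of forms vanishing on $A$ whose differentials at $p$ have rank at least $n-3$. Then $\delta$ is birational onto its image.
\end{Lemma}

\begin{proof}
The zero scheme of the forms contains $A$, and its tangent space at $p$ has dimension at most $2$. So it is smooth at $p$, and $A$ is its only component through $p$. Hence $\delta$ is generically injective.
\end{proof}

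Our forms will vary algebraically, so the rank condition is Zariski open and can be checked in a limit. Put $l=m-3k$, so that $(k,l)$ runs over $(\Z+\frac12)^2$. Take $q_\tau=it(k^2+l^2)+skl$ with $s\in\C$ fixed, and let $t\to+\infty$. The four terms with $k,l=\pm\frac12$ dominate (\ref{series}). With $\lambda=\ee(s/2)$, a constant multiple of $\theta(z)$ converges locally uniformly to
$$\ee(\tfrac{z_1}{2}+z_2)e_1+\lambda\ee(\tfrac{z_1}{2}+2z_2)e_2-\ee(-\tfrac{z_1}{2}-z_2)e_{-1}-\lambda\ee(-\tfrac{z_1}{2}-2z_2)e_{-2}.$$
In particular
\begin{equation}\label{limit}
p\to p^\lambda:=e_1-e_{-1}+\lambda(e_2-e_{-2}),\qquad \theta(0,\tfrac12)\to-p^{-\lambda},\qquad \TT\to\langle e_1+e_{-1},e_2+e_{-2}\rangle .
\end{equation}
Any $\lambda\neq0$ occurs; we take $\lambda^6\neq1$. Put $g_j=\lambda^2x_{j-1}x_{j+1}-x_{j-2}x_{j+2}$ and $\xi_j=dx_j$. At $p^\lambda$ we have
\begin{equation}\label{dg}
dg_0=\lambda^2(\xi_{-1}-\xi_1)+\lambda(\xi_2-\xi_{-2}),\qquad dg_1=\lambda^3\xi_0+\xi_3,\qquad dg_{\pm2}=\pm\lambda^2\xi_{\pm3}.
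\end{equation}

\begin{Theorem}\label{torelli}
For every $n\geq9$ the theta-null map $\M_n\dashrightarrow X_n$ is birational.
\end{Theorem}

\begin{proof}
For $x\in X_n$ let $S(x)\subset\operatorname{Sym}^2V$ be the span of the Heisenberg orbit of $x^2$, and let $Q(x)$ be the space of quadrics annihilating it. The quadrics containing $A$ lie in $Q(p)$, and they have codimension at most $h^0(L^2)=4n$ among all quadrics. So $\dim S(x)\leq4n$ on $X_n$, and if $\dim S(p)=4n$ then every member of $Q(p)$ contains $A$.

Give $e_ae_b$ the weight $a+b$. The weights $-4,\dots,4$ occurring in $(p^\lambda)^2$ are distinct modulo $n$, so $S(p^\lambda)$ is spanned by the shifts of its weight components. These are the $4n$ independent vectors
$$e_j^2,\qquad e_je_{j+1},\qquad e_je_{j+3},\qquad e_{j-1}e_{j+1}+\lambda^2e_{j-2}e_{j+2}.$$
Hence near $p^\lambda$ the spaces $Q(x)$ form a vector bundle on $X_n$, and $Q(p)$ vanishes on $A$ for general $A$. By Lemma \ref{recover}, it suffices to show that the differentials of $Q(p^\lambda)$ at $p^\lambda$ span a space $D$ of dimension at least $n-3$.

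The space $Q(p^\lambda)$ contains all the $g_j$, and also $x_{-1}x_a$ and $x_1x_{-a}$ for $4\leq a\leq n-6$. So $D$ contains the forms (\ref{dg}), the forms $\xi_{\pm a}$ for $4\leq a\leq n-6$, and
$$\pm dg_{\pm3}=\lambda^3\xi_{\pm4}-\xi_{\pm5}.$$
It follows that $\xi_j\in D$ for all $j\neq\pm1,\pm2$. For $n=9$ this uses $\xi_{\pm5}=\xi_{\mp4}$ and $\lambda^6\neq1$. Together with $dg_0$ these are $n-3$ independent forms.
\end{proof}

\section{Moduli of $(1,n)$-polarized surfaces with an odd theta characteristic: birational geometry}\label{bir}

\subsection{Odd values of $n$}
Let $T(x)$ be the block of $M(x,x)$ with indices $0,\dots,\frac{n-1}{2}$. By Lemma \ref{rank} its $6\times6$ pfaffians vanish on $X_n$.

\subsubsection{The case $n=7$}
We recall some classical apolarity, as in \cite{Mu,GP01,BM2}. A \emph{polar hexagon} of a ternary quartic $F(t)$ is a set of six points $p_k\in\P^2$ with $F=\sum c_k(p_k\cdot t)^4$. Polar hexagons with a marked vertex form a dense subset of $\VSP_6(F,6)$.

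Let $v(x)$ be the column of quadratic monomials in $x$. The catalecticant $F\mapsto C_F$ is the injective linear map sending $(x\cdot t)^4$ to $v(x)v(x)^t$. Assume that $C_F$ is invertible, and put $\Omega_F(x,y)=v(x)^tC_F^{-1}v(y)$. If $P$ has columns $v(p_k)$, the hexagon condition reads $C_F=P\diag(c_k)P^t$. It forces $P$ to be invertible, and it is equivalent to
\begin{equation}\label{hex}
\Omega_F(p_k,p_l)=0\ \text{ for }k\neq l,\qquad \Omega_F(p_k,p_k)\neq0.
\end{equation}
For the Klein quartic $K=-x_1^3x_2+x_2^3x_3+x_3^3x_1$, the matrix $4C_K$ is a signed permutation matrix and is its own inverse. So $\Omega_K$ is proportional to
$$\Omega(x,y)=-x_1y_1(x_1y_2+x_2y_1)+x_2y_2(x_2y_3+x_3y_2)+x_3y_3(x_1y_3+x_3y_1)=\tfrac16\sum y_iy_j\partial_i\partial_jK(x).$$
The $3$-fold $W=\{\Omega=0\}\subset\P^2\times\P^2$ is a conic bundle over each factor. Its discriminant is the Hessian of $K$, a smooth sextic, so $W$ is smooth and irreducible. The surface lying over a general line of one factor is rational and dominates the other factor. Hence $W$ is unirational.

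\begin{Theorem}\label{seven}
The space $\M_7$ is birational to $\VSP_6(K,6)$ and is unirational.
\end{Theorem}

\begin{proof}
The set $A\cap\P_-$ consists of the six $2$-torsion points where the theta characteristic is $1$. Taking any of them as origin gives a point of $\M_7$ with the same level structure. Let $x\neq y$ be two of them. The matrix $M(x,y)$ is invariant under $(i,j)\mapsto(-i,-j)$, so it splits into the blocks
$$(x_{i+j}y_{j-i}+x_{j-i}y_{i+j})_{0\leq i,j\leq3},\qquad (x_{i+j}y_{j-i}-x_{j-i}y_{i+j})_{1\leq i,j\leq3}.$$
The second has the coordinates of $x\wedge y$ as entries, so it has rank $2$. By Lemma \ref{rank} the pfaffian of the first vanishes, and this pfaffian is $2\Omega(x,y)$. Also $\Omega(x,x)=2K(x)\neq0$ for general $A$, because $K(p^\lambda)\neq0$. By (\ref{hex}) we obtain a map
$$\delta:\M_7\dashrightarrow\VSP_6(K,6),\qquad (A,p)\mapsto(p,A\cap\P_-).$$

We apply Lemma \ref{recover} to the $6\times6$ pfaffians of $M(x,y)$, $y\in A\cap\P_-$, and their shifts in $x$. By (\ref{limit}) we may test them with $y=p^{\pm\lambda}$. The pfaffian with indices $1,\dots,6$ is then
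$$h\pm\lambda x_0g_0,\qquad\text{where } h=x_0x_3x_4-\lambda^2(x_1x_3^2+x_4^2x_6).$$
So we have the cubics $x_1g_1$ and $x_{\pm2}g_{\pm2}$, and also the shift of $h$ by $2$, which is $-x_{-1}g_0$ modulo $x_3$. By (\ref{dg}) their differentials at $p^\lambda$ have rank $4$. Thus $\delta$ is birational onto its image.

The vertices of a polar hexagon lie on no conic. So we can number them in such a way that no three of $p_3,\dots,p_6$ are collinear. These four points are then the intersection of the distinct conics $\Omega(p_1,\cdot)$ and $\Omega(p_2,\cdot)$. Therefore the variety of such triples $(p_1,p_2,\{p_3,\dots,p_6\})$ injects into $W$. Each of its components has dimension at least $3$, since writing $K$ as a sum of six fourth powers imposes $15$ equations on $18$ unknowns. So this variety is irreducible and birational to $W$, and the polar hexagons form an irreducible $3$-fold.

Hence the general hexagon comes from a general $A$. Any of its vertices can serve as origin, so $\delta$ is dominant. Finally $W$ dominates $\VSP_6(K,6)$ by marking $p_1$.
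\end{proof}

\begin{Remark}\label{general}
One cannot replace $K$ by a general quartic $F$. This remark is not used elsewhere.

As above, $W_F=\{\Omega_F=0\}$ maps with degree $5$ to $\VSP_6(F,6)$, compatibly with the projections to $\P^2$. A map of odd degree between curves of genus $0$ preserves the Brauer class, so the two $3$-folds are birational. The intermediate Jacobian $J(W_F)$ is the Prym variety of a smooth plane sextic. It is indecomposable and is not a Jacobian \cite{Mum,Be}, so it is a birational invariant \cite{CG}. It therefore suffices to show that it varies with $F$.

For $F=\sum t_i^4-2\sum_{i<j}t_i^2t_j^2$ the form $\Omega_F$ is proportional to $(x\cdot x)(y\cdot y)+3\sum x_i^2y_i^2-2(x\cdot y)^2$. It has a node at $x=y=(1,1,1)$. The vanishing cycles of $|\OO(2,2)|$ are conjugate and span $H_3\neq0$, so the one at this node is nonzero. Hence the limit mixed Hodge structure on $H^3$ has a quotient of weight $4$. If $J(W_F)$ were constant, the limit would be pure of weight $3$.
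\end{Remark}

\subsubsection{The case $n=9$}
Here $\P_-=\P^3$, so $\M_9$ is rational by Theorem \ref{torelli}.

\subsubsection{The case $n=11$}
The following sextic is also studied in \cite{GP01b}.

\begin{Proposition}
The $3$-fold $X_{11}$ is the sextic $\{\Pf T=0\}\subset\P^4$. The only curve in its singular locus is $X(11)$.
\end{Proposition}

\begin{proof}
The pfaffian is $f=\sum(x_1x_2^4x_4-x_1^2x_2x_3^3+x_1x_2x_3^2x_4^2)$, summed over the five powers of $x_j\mapsto x_{3j}$. Its restriction to $x_5=0$ is
$$f_0=x_1x_4\,x_2^4+x_3(x_1x_3x_4^2-x_1^2x_3^2-x_4^4)\,x_2+x_1^3x_3x_4^2.$$
As a polynomial in $x_2$ this is primitive and Eisenstein at $x_3$. So $f$ is irreducible and defines $X_{11}$. A $6\times6$ pfaffian is singular where the rank is at most $2$, so by (d) the sextic is singular along $X(11)$.

Consider a singular point with $x_5=0$. The four equations $x_i\partial_if_0=0$ are linear in the five terms of $f_0$ and give $x_1x_2^4x_4=0$. On each coordinate plane $f$ is a single monomial, so the point lies on a coordinate line. On these lines the orbits of $x_1x_2^4x_4$ and $x_1^2x_2x_3^3$ give a nonzero derivative, except at the coordinate points. Thus every singular curve passes through a coordinate point, and by symmetry $X(11)$ passes through all five.

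In the chart $x_1=1$ we have $f=-x_2x_5+x_3x_4^2$ up to terms of order at least $4$. So $f$ has multiplicity $3$ on the smooth surface germ $\partial_2f=\partial_5f=0$. It vanishes doubly there along each singular curve, so only one such curve passes through the point.
\end{proof}

\subsubsection{The case $n=13$}
Let $b_1,\dots,b_6$ be the rows of the following matrix, whose columns are numbered $0,\dots,6$:
$$B=\begin{pmatrix}
x_1&x_4&-x_3&0&0&x_5&0\\
x_2&0&-x_5&-x_3&-x_6&0&0\\
x_3&0&x_2&-x_1&0&0&x_4\\
x_4&0&0&0&x_3&x_1&-x_6\\
x_5&-x_1&0&-x_2&0&-x_6&0\\
x_6&-x_5&0&0&x_4&0&-x_2
\end{pmatrix}.$$
Comparing entries gives
$$T=b_5\wedge b_1+b_2\wedge b_3+b_4\wedge b_6.$$
So the seven $6\times6$ pfaffians of $T$ are, up to sign, the maximal minors of $B$. Let $Z\subset\P^5$ be the scheme they define.

\begin{Proposition}
The scheme $Z$ is an integral $3$-fold of degree $21$. Hence $Z=X_{13}$.
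\end{Proposition}

\begin{proof}
Each component of $Z$ has dimension at least $3$, so it meets the plane $x_2=x_5=x_6=0$. On this plane the minor omitting column $0$ is $\pm(x_1x_3x_4)^2$. So each component meets the coordinate triangle. We show that $Z$ contains the triangle and is locally integral of dimension $3$ at all its points. As the triangle is connected, $Z$ is then irreducible and generically reduced, and (e) concludes. By the symmetry $x_j\mapsto x_{3j}$ we need only treat one side and one vertex.

At $(1,0,t,0,0,0)$ with $t\neq0$, the row $b_6$ vanishes and the others are independent. The kernel of $B$ is spanned by $(0,0,0,0,1,-t,0)$ and $(0,\dots,0,1)$. Applying $db_6$ to these vectors gives $dx_4$ and $-dx_2$. So $Z$ is smooth of dimension $3$ there.

At the vertex set $x_1=1$ and use the four entries $\pm x_1$ as pivots. This reduces $B$ to a $2\times3$ matrix which, up to terms of order at least $3$, is
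$$\begin{pmatrix}x_5&x_6&x_3x_4\\ x_3x_6&x_4&-x_2\end{pmatrix}.$$
Let $Z_0\subset\C^5$ be defined by the minors of the displayed matrix. Where $x_4x_6\neq0$ it is the graph $x_5=x_3x_6^2/x_4$, $x_2=-x_3x_4^2/x_6$, and the rest of it has dimension $2$. By (e), $Z_0$ is an integral $3$-fold. Give $x_2,x_5$ weight $2$ and $x_3,x_4,x_6$ weight $1$. The equations of $Z_0$ are then the initial forms of those of $Z$. So the associated graded ring of the local ring of $Z$ is a quotient of $\C[Z_0]$ of dimension at least $3$. It therefore equals $\C[Z_0]$, and the local ring is a domain of dimension $3$.
\end{proof}

\begin{Remark}\label{three}
The pfaffian of $T$ with indices $0,1,2,3$ equals $t^3$ on the side considered above. So it is invertible on a dense open subset of $X_{13}$. Where it is invertible, the three $6\times6$ pfaffians containing these indices generate the ideal. However, no three sextics define $X_{13}$ globally. By (e) we have $\mathcal{I}_Z(6)=\operatorname{coker}(\OO(-1)^6\to\OO^7)$. If three sections generated this sheaf, we would get a surjection $\OO(-1)^6\to\OO^4$ on $\P^5$. Its kernel would be a bundle of rank $2$ with total Chern class $(1-h)^6$, which is impossible since $c_3\neq0$.
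\end{Remark}

\subsection{Even values of $n$}
By Lemma \ref{rank}, the $4\times4$ pfaffians of $N^\pm(x,p)$ vanish on $A$, and those of $N^\pm(x,x)$ vanish on $X_n$.

\subsubsection{The case $n=8$}

\begin{Theorem}
The space $\M_8$ is birational to the conic bundle
\begin{equation}\label{conic}
z^2=(a^4+b^4)r^2+2c^4rt+(a^4-b^4)t^2
\end{equation}
over the plane with coordinates $(a:b:c)$. Its discriminant is the smooth octic $a^8-b^8-c^8=0$. It is unirational and not rational.
\end{Theorem}

\begin{proof}
Write $p=(p_1,p_2,p_3)$ and $(w_0,w_1,w_2)=(p_1p_3,\,p_2^2,\,p_1^2+p_3^2)$. As in \cite[Section 6]{GP01}, consider
$$f_j=w_0(x_j^2+x_{j+4}^2)-w_1(x_{j-1}x_{j+1}+x_{j+3}x_{j+5})+w_2x_{j+2}x_{j+6}.$$
The pfaffian of $N^\pm(x,p)$ with indices $0,\dots,3$ is $f_3\mp f_1$. By shifting, all the $f_j$ vanish on $A$.

We first show that $(p,\TT)$ determines $A$. Differentiating a $3\times3$ minor of $N^\pm(x,y)$ at $y=p$ along a vector of $\TT$ gives a cubic in $x$ that vanishes on $A$, as do its shifts. If $y$ is supported on $\pm1,\pm2$, the minor with indices $-1,0,1$ is
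$$x_{-1}x_1\big(y_1^2(x_0y_{-2}\pm x_4y_2)+y_{-1}^2(x_0y_2\pm x_4y_{-2})\big).$$
Its derivative at $y=p^\lambda$ along $e_2+e_{-2}$ is $2x_{-1}x_1(x_0\pm x_4)$. So in the limit (\ref{limit}) we have the forms
$$x_{-1}x_1x_0,\qquad x_{-1}x_1x_4,\qquad x_1x_2x_3,\qquad x_{-1}x_{-2}x_{-3},\qquad f_0=-g_0-\lambda^2x_3x_5.$$
Their differentials at $p^\lambda$ span $\xi_0,\xi_4,\xi_{\pm3},dg_0$. By Lemma \ref{recover}, the map $(A,p)\mapsto(p,\TT)$ is birational onto its image. Moreover $X_8=\P^2$. Indeed $X_8$ contains the line $x_3=0$ swept out by the $p^\lambda$, while $\theta_3(0)$ is not identically zero, because no two terms of its series cancel.

Next we find the possible planes $\TT$. On $V_-$, with $w'_i=w_i(x)$, we have
$$f_0=w_1w_2'-w_2w_1',\qquad f_2=2(w_0w_1'-w_1w_0'),\qquad f_1=f_3=w_0w_2'-w_2w_0'.$$
So $q=2w_0f_0+w_2f_2-w_1(f_1+f_3)$ vanishes on $V_-$. Being invariant under $x_j\mapsto x_{-j}$, it depends only on the $V_+$-component of $x$. The lowest term of $q(\theta(z))=0$ now shows that $q$ vanishes on $\TT$. So does the linear form $df_1(p)$. Put $p=(a+b,c,a-b)$ and write $x\in V_+$ as $(x_0,\dots,x_4)=(r+s,u+v,t,u-v,r-s)$. With
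$$\gamma=c^4/4,\qquad \bar u=acu,\qquad \bar v=bcv,\qquad \bar s=abs,$$
the equations $q=0$ and $df_1(p)=0$ become
$$(a^4+b^4)r^2+2\gamma rt+(a^4-b^4)t^2+2(\bar v^2-\bar u^2-\bar s^2)=0,\qquad a^4\bar v-b^4\bar u-\gamma\bar s=0.$$
They define a quadric surface over $\C(\P^2)$, on which $\P(\TT)$ is a line.

The form in $r,t$ has determinant $\Delta=a^8-b^8-\gamma^2$. The form $\bar v^2-\bar u^2-\bar s^2$ is restricted to the orthogonal complement of $(a^4,b^4,\gamma)$, a vector of norm $\Delta$. So it too has determinant $\Delta$ modulo squares. The quadric is therefore smooth with square discriminant. Its two rulings are then defined over $\C(\P^2)$, and each is isomorphic to any smooth plane section. As $\M_8$ is an irreducible $3$-fold dominating $\P^2$, it is birational to one ruling. The section $\bar u=\bar v$ is (\ref{conic}), after rescaling $c$ and $\bar s$.

The surface $t=2r$ in (\ref{conic}) is the del Pezzo surface $z^2=5a^4-3b^4+4c^4$. It is rational and dominates $\P^2$, so $\M_8$ is unirational. The double cover of the discriminant is given by $\sqrt{a^4+b^4}$. Suppose that it splits. The homogeneous coordinate ring of the octic is normal, so $a^4+b^4$ is the square of a quadric in that ring. For degree reasons it is then a square in $\C[a,b,c]$, which is false. By (c), $\M_8$ is not rational.
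\end{proof}

\subsubsection{The case $n=10$}
Again $\P_-=\P^3$, so $\M_{10}$ is rational by Theorem \ref{torelli}.

\subsubsection{The case $n=12$}

\begin{Proposition}
The $3$-fold $X_{12}$ is a smooth quartic. It is unirational and not rational.
\end{Proposition}

\begin{proof}
The pfaffian of $N^+(x,x)$ with indices $0,\dots,3$ gives
$$x_3^3(x_1+x_5)+x_1x_5(x_1^2+x_5^2)=x_2x_4(x_2^2+x_4^2).$$
The right side is $u^4-w^4$, for suitable multiples $u,w$ of $x_2\pm x_4$. With $x_1,x_5=a\pm b$ the left side is $2a(a^3+x_3^3)-2b^4$. So the quartic is smooth. It therefore equals $X_{12}$, and it is not rational by (b).

In the chart $x_3=1$ write it as $x+y+xy(x^2+y^2)=u^4-w^4$. It contains the rational surface $S=\{y=0,\ x=u^4-w^4\}$. Following Segre, consider the lines with contact of order three at a point of $S$. Their directions $(\dot x:\dot y:\dot u:\dot w)$ satisfy
$$\dot x+(1+x^3)\dot y=4(u^3\dot u-w^3\dot w),\qquad x^2\dot x\dot y=2(u^2\dot u^2-w^2\dot w^2).$$
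This is a smooth conic where $uwx(1-x^3)\neq0$, and it has the point $(\dot y:\dot u:\dot w)=(0:w:u)$. So these lines form a conic bundle $\Sigma\to S$ with a section, and $\Sigma$ is rational. Send each line to its fourth point of intersection with $X_{12}$. On the section this is the map
$$S\dashrightarrow S,\qquad (u,w)\mapsto\Big(\frac{u(u^2-3w^2)}{u^2+w^2},\frac{w(w^2-3u^2)}{u^2+w^2}\Big),$$
which is dominant. In particular the fourth point differs in general from the point of contact. A general line has $\dot y\neq0$, so its fourth point is not on $S$. The closure of the image of $\Sigma$ is irreducible and strictly contains $S$, so it is $X_{12}$.
\end{proof}

\subsubsection{The case $n=14$}
Put $y=(x_1,-x_5,x_3)$ and $z=(x_6,-x_2,x_4)$. The pfaffians of $N^\pm(x,x)$ with indices $0,\dots,3$ are
$$K(y)+K(z)\pm\Omega(y,z);$$
compare \cite[Section 3]{GP11}. Let $Z\subset\P^5$ be the scheme they define.

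\begin{Proposition}
The scheme $Z$ is an integral $3$-fold of degree $16$, so $Z=X_{14}$. Its singular locus consists of six plane quartics.
\end{Proposition}

\begin{proof}
The form $\Omega$ does not vanish identically on the product of two Klein curves, so $Z\cap\{K(z)=0\}$ is a surface. The rest of $Z$ is the \'etale cover of an open subset of $W$ obtained by extracting a fourth root of $-K(y)/K(z)$. This cover is irreducible, because $K(y)/K(z)$ is a local coordinate on $W$ at $((1,0,0),(0,1,1))$. So $Z$ is an integral complete intersection.

View $K$ as a linear form $\widetilde K$ on $\operatorname{Sym}^4\C^3$, so that $K(y)=\widetilde K(y^4)$ and $\Omega=2\widetilde K(y^2z^2)$. A point of $Z$ is singular when some member $\alpha(K(y)+K(z))+\beta\Omega$ of the pencil is singular there. This means that
\begin{equation}\label{sing}
\widetilde K\big((\alpha y^3+\beta yz^2)v\big)=\widetilde K\big((\alpha z^3+\beta y^2z)v\big)=0\qquad\text{for all }v\in\C^3.
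\end{equation}
Suppose that $y,z$ are independent. If $\alpha=0$ or $\alpha=\pm\beta$, the member is a multiple of $\Omega(y',z')$, where $y'z'$ is $yz$ or a factorization of $y^2\pm z^2$. This contradicts the smoothness of $W$. Otherwise, $\Omega=0$ and (\ref{sing}) with $v=y,z$ give $\widetilde K(y^iz^{4-i})=0$ for all $i$. Then the Klein curve contains a line, which is absurd.

Hence $(y,z)=(su,tu)$ for some $u\in\C^3$. Such a point is on $Z$ exactly when $K(u)=0$. Then (\ref{sing}) reads $\alpha s^3+\beta st^2=\alpha t^3+\beta s^2t=0$. This has a nonzero solution exactly for the six values of $(s:t)$ with $st(s^4-t^4)=0$.
\end{proof}

\subsubsection{The case $n=16$}
The next statement is due to Gross and Popescu \cite[Lemma 4.1 and Remark 4.2]{GP11}. We give a direct proof.

\begin{Proposition}
The $3$-fold $X_{16}\subset\P^6$ has degree $40$ and is of general type.
\end{Proposition}

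\begin{proof}
Put $x_1,x_7=a\pm b$, $\ x_3,x_5=c\pm d$, $\ x_2,x_6=u\pm w$ and $x_4=t$. The block of $\frac12N^+(x,x)$ with indices $0,\dots,4$ is the skew matrix with upper part
$$\begin{pmatrix}
0&a^2+b^2&u^2+w^2&c^2+d^2&t^2\\
&0&ac+bd&tu&c^2-d^2\\
&&0&ac-bd&u^2-w^2\\
&&&0&a^2-b^2\\
&&&&0
\end{pmatrix}.$$
Let $Z\supset X_{16}$ be defined by its five pfaffians. The three that involve the entry $tu$ define $Z$ where $tu\neq0$. They are equivalent to $tu^3=P$, $t^3u=Q$ and $tuw^2=R$, where
$$P=ac(a^2+c^2)+bd(d^2-b^2),\qquad Q=c^4-a^4+b^4-d^4,\qquad R=ac(b^2+d^2)+bd(c^2-a^2).$$
So $Z^\circ=Z\cap\{tu\neq0\}$ is a double cover of the open subset $Y^\circ=Y\cap\{tu\neq0\}$ of
$$Y=\{tu^3=P,\ t^3u=Q\}\subset\P^5.$$

We show that $Y$ is of general type. Take coordinates $t_1,u_1=c\pm ia$, $\ t_2,u_2=d\pm b$ and $(t_3,u_3)=(t,u)$. Then
$$4\mu(P-tu^3)+2\nu(Q-t^3u)=\sum_{k=1}^3t_ku_k(\alpha_kt_k^2+\beta_ku_k^2),$$
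where $\alpha_1,\beta_1,\dots,\alpha_3,\beta_3$ are the pairwise independent linear forms $\nu-i\mu$, $\nu+i\mu$, $\mu-\nu$, $-\mu-\nu$, $-2\nu$, $-4\mu$. A member of this pencil is singular only when one of the six forms vanishes, and then only at one coordinate point. So $Y$ is a normal, irreducible complete intersection, singular only at the six coordinate points.

In the chart $t_1=1$, the members with $\beta_1=0$ and $\alpha_1=0$ give $u_1=G$ and $u_1^3=G'$. Here $G,G'$ are smooth quartic forms in the other four variables. So the singularity is the ordinary quadruple point $G'=G^3$, and the other five are alike. Blowing them up resolves $Y$. The canonical class of the resolution is $2H-\sum E_i$, where $H$ is the hyperplane class and the $E_i$ are the exceptional divisors. Hence the products of two distinct coordinates are canonical sections. They define a birational map, so $Y$ is of general type.

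It remains to prove that $Z$ is an integral $3$-fold. The projection of $Y^\circ$ to $(a:b:c:d)$ is an \'etale cover of $\{PQ\neq0\}$. The form $R$ is not a square, as its leading term in $a$ is $-bda^2$, and it is prime to the smooth quartics $P,Q$. So $R/(tu)$ is not a square on $Y$, and $Z^\circ$ is integral.

On $Z\cap\{tu=0\}$ we have $P=Q=0$, and the other two pfaffians are
\begin{gather*}
(a^2+b^2-c^2+d^2)u^2-(a^2+b^2+c^2-d^2)w^2+(ac+bd)t^2,\\
(a^2-b^2-c^2-d^2)u^2+(a^2-b^2+c^2+d^2)w^2+(ac-bd)t^2.
\end{gather*}
For fixed $(a,b,c,d)\neq0$ they do not both vanish identically on the plane $t=0$, nor on the plane $u=0$. So $Z\cap\{tu=0\}$ has dimension at most $2$. By (e), $Z$ is an integral $3$-fold of degree $40$, and $Z=X_{16}$. It dominates $Y$, so it is of general type.
\end{proof}

Together with Theorem \ref{torelli}, these results prove Theorem \ref{thm2}.

\end{document}
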